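\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\def\co{\mathcal O}
\def\cl{\mathcal L}
\def\cb{\mathcal B}
\def\cn{\mathcal N}
\def\ca{\mathcal A}
\def\cd{\mathcal D}
\def\cy{\mathcal Y}
\def\ch{\mathcal H}
\def\HH{{\rm H}}
\def\PP{\mathbb P}
\def\Aone{\mathbb A^1}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Normalized orbit closures]{Geometry of normalized orbit closures
and of varieties of genus zero in flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field
of odd characteristic, and let $H$ be a subgroup with a separable open
orbit in $G/B$. We prove that the normalization of every $H$-orbit closure
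in $G/B$ is $F$-rational, hence Cohen-Macaulay, and that so are its section
rings. The local statement extends to Borel orbit closures in embeddings
with toric slices. We deduce these results from a theorem with no group
action. It applies to any subvariety of $G/B$ whose normalization meets
general Schubert varieties in curves of genus zero, whenever the
intersection is a curve, and whose nonzero Schubert coefficients are prime
to the characteristic. Such a normalization also degenerates to a Frobenius
split scheme glued from Schubert varieties. In characteristic zero we
obtain rational singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field
$k$, and let $B$ be a Borel subgroup. A closed subgroup $H$ of $G$ is
\emph{spherical} if it has an open orbit in $G/B$. We call it
\emph{separably spherical} if the orbit map onto this orbit is separable.
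This is automatic in characteristic $0$, and it holds for symmetric
subgroups in every odd characteristic. This paper is about the
singularities of $H$-orbit closures in $G/B$, or equivalently of $B$-orbit
closures in $G/H$, and about their closures in embeddings of $G/H$.

Two classes of such varieties are well understood. He and Thomsen
\cite{HT} proved that the $B\times B$-orbit closures in a projective
embedding of a reductive group are globally $F$-regular. Brion \cite{B,B3}
proved that a subvariety of $G/B$ is normal and Cohen-Macaulay when it is
\emph{multiplicity-free}, that is, when its class is a sum of distinct
Schubert classes, and Larson \cite{La} has recently shown that it is then
$F$-rational. Splitting results for certain other subgroups are given in
\cite{HT2}. In general, however, orbit closures need not be normal
\cite{BE}, they may have depth one in any dimension, and their
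intersections may be nonreduced \cite{B}. The last fact rules out a
Frobenius splitting compatible with all of them. In the introduction to
the arXiv version of \cite{B}, Brion asks whether the \emph{normalization}
of a $B$-orbit closure in a spherical variety always has rational
singularities, and whether his results extend to positive characteristic.

We show that, in every odd characteristic and for every separably spherical
$H$, all normalized orbit closures are $F$-rational (Theorem
\ref{spherical}). No condition is put on the type of $G$ or on the orbit.
The same holds in embeddings which have the local structure of a toroidal
variety (Theorem \ref{embedding}). In characteristic $0$ this answers
Brion's first question for all homogeneous and all toroidal spherical
varieties. We do not treat arbitrary nontoroidal embeddings, where an orbit
closure may contain a $G$-orbit, and we do not claim global $F$-regularity.

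The reason behind these results is a property of curves. Let $Y$ be a
normal variety with a finite morphism $\nu:Y\to G/B$. We say that $Y$ has
\emph{genus zero} if $\HH^1(C,\co_C)=0$ whenever the preimage $C$ of a
general translate of a Schubert variety is a curve. We say that $Y$ is
\emph{tame} if the characteristic divides no nonzero coefficient of
$\nu_*[Y]$ in the Schubert basis. Our main theorem is that \emph{every tame
variety of genus zero is $F$-rational} (Theorem \ref{main}). Moreover, $Y$
degenerates to a Frobenius split Cohen-Macaulay scheme, obtained by gluing
copies of Schubert varieties (Theorem \ref{degeneration}). It follows that
the nef line bundles of $G/B$ have no higher cohomology on $Y$ and that the
section rings of the ample ones are $F$-rational. We also obtain a positive
formula for the class of $\nu_*\co_Y$ in $K$-theory. The multiplicity-free
subvarieties are the case where no Schubert variety is used twice. In
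characteristic $0$ the hypothesis on a subvariety $V$ is just that its
general Schubert curve sections have rational components. Thus the theorem
is an analogue, for flag varieties, of the classical results on projective
varieties with rational curve sections.

The proof is a descending induction along the $\PP^1$-fibrations of $G/B$.
This method is due to Seshadri \cite{Se} and Brion \cite{B,B3}, and Larson
\cite{La} applies it to the test submodule of the canonical sheaf. In those
papers each step is birational. To allow multiplicities we replace images
by Stein factorizations. The induction then runs over finite covers of
subvarieties, and a second kind of step appears, in which the dimension is
unchanged and the degree of the cover drops. The hypotheses on the genus
and on the characteristic are used at this step.

Sections 2 and 3 fix notation and recall what we need about
$F$-rationality. Section 4 contains the two criteria which correspond to
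the two kinds of step, and Section 5 carries out the induction. In Section
6 we express its hypotheses through Schubert sections and prove the main
theorem. The degeneration and its consequences occupy Section 7. Orbit
closures are treated in Section 8, and characteristic $0$ in Section 9.

\section{Notation}

A variety is an integral separated scheme of finite type over $k$. Until
Section 9 the characteristic of $k$ is $p>0$, except that the definitions
of Sections 5 and 6, and Propositions \ref{sections} and \ref{orbitgenus},
apply in any characteristic.

Fix a maximal torus $T\subset B$, with Weyl group $W$ and opposite Borel
subgroup $B^-$. Put $\cb=G/B$ and $N=\dim\cb$. A simple root $\alpha$
determines a reflection $s_\alpha$, a minimal parabolic subgroup
$P_\alpha$, and a Zariski locally trivial $\PP^1$-bundle
$\pi_\alpha:\cb\to\cb_\alpha=G/P_\alpha$. For $w\in W$, of length $l(w)$,
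let $X_w$ and $X^w$ be the closures of $BwB/B$ and $B^-wB/B$. We write
$\co_{X_w}(-\partial)$ for the ideal of $\bigcup_{v<w}X_v$ in $X_w$. Put
$$Z_w=\{(gx,gB): g\in G,\ x\in X_w\}\subset\cb\times\cb .$$
Both projections of $Z_w$ are locally trivial. The first has fibre
$X_{w^{-1}}$, and the fibre of the second over $gB$ is $gX_w$.

We use the following standard facts (see \cite[Ch.2--3]{BK} and
\cite[Sect.2]{BL}). Schubert varieties are normal, and a Bott-Samelson
resolution $b$ of $X_w$ satisfies $Rb_*\co=\co_{X_w}$. Some Frobenius
splitting of $\cb$ is compatible with all $X_w$. Finally,
$\HH^i(X_w,\cl\otimes\co_{X_w}(-\partial))=0$ for $i>0$ and every nef line
bundle $\cl$ on $\cb$.

\section{Generalities on $F$-rationality}

\subsection{The test submodule}

Let $Y$ be a normal variety of dimension $d$, with dualizing complex
$\omega_Y^\bullet$ and canonical sheaf
$\omega_Y=\ch^{-d}(\omega_Y^\bullet)$. Let $F$ be the absolute Frobenius
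morphism and let $\kappa:F_*\omega_Y\to\omega_Y$ be dual to
$\co_Y\to F_*\co_Y$. There is a smallest nonzero coherent subsheaf
$\tau_Y\subset\omega_Y$ stable under $\kappa$. Its formation commutes with
localization, and it equals $\omega_Y$ on the smooth locus. A local ring of
$Y$ is $F$-rational exactly when it is Cohen-Macaulay and $\tau_Y=\omega_Y$
at that point (see \cite{S} and \cite[Sect.2]{BST}). So the locus
$\Delta(Y)$ where $Y$ is not $F$-rational is the support of the coherent
sheaf
$$\cn_Y=\omega_Y/\tau_Y\ \oplus\ \bigoplus_{i>-d}\ch^i(\omega_Y^\bullet).$$
It lies in the singular locus, and so has codimension at least $2$.

If $c$ is a nonzero function on $Y$ which vanishes on the singular locus,
then $c^m\omega_Y\subset\tau_Y$ for large $m$. By minimality,
\begin{equation}\label{tau}
\tau_Y=\sum_{e\ge0}\kappa^e\big(F^e_*(c^m\omega_Y)\big),
\end{equation}
and finitely many terms of the sum suffice.

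We also recall that $F$-rationality ascends and descends along smooth
surjective morphisms \cite{V}, that normal toric varieties are
$F$-rational, and that $F$-rational local rings of varieties are
pseudo-rational \cite{S}. In dimension two the last statement says that the
singularity is rational \cite{LT}.

\subsection{A vanishing lemma}

\begin{lem}\label{test}
Let $f:Y\to P$ be a finite surjective morphism of varieties, with $Y$
normal. Let $\pi:P\to Z$ be a proper surjective morphism of varieties with
fibres of dimension at most $1$. Suppose that
$f_*\omega_Y=\omega'\oplus\omega''$, where both summands are stable under
$\kappa$, and that $R^1\pi_*\omega'=0$. Then
$f_*\tau_Y=\tau'\oplus\tau''$ with $\tau'\subset\omega'$ and
$\tau''\subset\omega''$, and $R^1\pi_*\tau'=0$.
\end{lem}
\begin{proof}
We may assume that $Z$ is affine. The singular locus of $Y$ has dimension
less than $\dim Z$, so the function $c$ in \eqref{tau} may be taken from
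$\co(Z)$. Then \eqref{tau} respects the decomposition, and it presents
$\tau'$ as a quotient of a finite direct sum of sheaves $F^e_*\omega'$.
We have $\HH^1(P,F^e_*\omega')=\HH^1(P,\omega')=0$. As $\HH^2(P,-)$
vanishes on coherent sheaves, it follows that $\HH^1(P,\tau')=0$.
\end{proof}

\section{Two criteria for morphisms with small fibres}

Let $q$ be a proper morphism with fibres of dimension at most $1$, and let
$\mathcal K$ be a bounded complex with coherent cohomology. The spectral
sequence
$R^aq_*\ch^b(\mathcal K)\Rightarrow R^{a+b}q_*\mathcal K$
has only two columns, and therefore degenerates. We use this in both proofs
below. The first criterion is close to the arguments of \cite{B3} and
\cite{La}.

\begin{prop}\label{birational}
Let $q:Y\to Z$ be a proper birational morphism with fibres of dimension at
most $1$. If $Y$ is normal and $Z$ is $F$-rational, then $Rq_*\co_Y=\co_Z$
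and $q_*\cn_Y=0$.
\end{prop}
\begin{proof}
As $Z$ is normal, $q_*\co_Y=\co_Z$. Suppose that $R^1q_*\co_Y\neq0$, and
localize $Z$ at a generic point $z$ of its support. Put
$r=\dim\co_{Z,z}$ and $E=q^{-1}(z)$. If $r\le1$ then $q$ is an isomorphism,
and if $r=2$ then $\co_{Z,z}$ is a rational singularity. Hence $r\ge3$. The
points of $E$ then have codimension at least $r-1\ge2$ in the normal scheme
$Y$, so $\HH^1_E(Y,\co_Y)=0$. Thus $\HH^1(Y,\co_Y)$ embeds in
$$\HH^1(Y-E,\co_Y)=\HH^1(Z-\{z\},\co_Z)=\HH^2_z(\co_Z).$$
This group is zero because $Z$ is Cohen-Macaulay, a contradiction.

Duality now gives $Rq_*\omega_Y^\bullet=\omega_Z[d]$, where $d=\dim Y$. By
the spectral sequence, $q_*\ch^i(\omega_Y^\bullet)=0$ for $i>-d$,
$R^1q_*\omega_Y=0$ and $q_*\omega_Y=\omega_Z$. The subsheaf $q_*\tau_Y$ of
$\omega_Z$ is nonzero and $\kappa$-stable, so it equals $\omega_Z$. Lemma
\ref{test}, with $P=Y$ and $\omega'=\omega_Y$, gives $R^1q_*\tau_Y=0$.
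Therefore $q_*(\omega_Y/\tau_Y)=0$.
\end{proof}

\begin{prop}\label{conic}
Let $\pi:P\to Z$ be a locally trivial $\PP^1$-bundle over an $F$-rational
variety. Let $f:Y\to P$ be finite and surjective of degree $n$ prime to
$p$, with $Y$ normal, and put $q=\pi f$. Assume that the generic fibre $C$
of $q$ satisfies $\HH^0(C,\co_C)=k(Z)$ and $\HH^1(C,\co_C)=0$. Then
$Rq_*\co_Y=\co_Z$ and $q_*\cn_Y=0$.
\end{prop}
\begin{proof}
Write $f_*\co_Y=\co_P\oplus\mathcal M$, where $\mathcal M$ is the kernel of
the trace. We first prove that $R\pi_*\mathcal M=0$. This holds at the
generic point of $Z$, so the torsion free sheaf $\pi_*\mathcal M$ is zero.
Suppose that $R^1\pi_*\mathcal M\ne0$, and localize at a generic point $z$
of its support. Put $A=\co_{Z,z}$ and $E=\pi^{-1}(z)$.

If $\dim A\ge2$, then $\mathcal M$ has depth at least $2$ along $E$, since
$Y$ is normal. Hence $\HH^1(P,\mathcal M)$ embeds in
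$\HH^1(P-E,\mathcal M)$. The latter is zero because $R\pi_*\mathcal M$
vanishes away from $z$, and this is a contradiction.

So $A$ is a discrete valuation ring with fraction field $K=k(Z)$. The fibre
of $C\to\PP^1_K$ over a rational point has degree $n$. Thus $C$ has a
closed point whose residue field $K'$ has degree prime to $p$ over $K$. In
particular $K'/K$ is separable. The curve $C_{K'}$ is then regular, with
$\HH^0=K'$, with $\HH^1=0$ and with a rational point. Hence it is
$\PP^1_{K'}$. Let $A'$ be the normalization of $A$ in $K'$, and let $Y'$ be
the normalization of $Y$ in the function field of $C_{K'}$. By \cite{Li}
there is a regular surface $Y''$ with proper birational morphisms to $Y'$
and to $\PP^1_{A'}$. The second morphism is a composition of blow-ups of
closed points, so $\HH^1(Y'',\co)=0$. By the Leray spectral sequence
$\HH^1(Y',\co)=0$. The degree of $Y'\to Y$ is prime to $p$, so the trace
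shows that $\HH^1(Y,\co)=0$. This is again a contradiction.

We have shown that $R\pi_*\mathcal M=0$, so that $Rq_*\co_Y=\co_Z$. The
variety $P$ is $F$-rational. With $d=\dim Y$ we have
$$f_*\omega_Y^\bullet=\omega_P[d]\oplus\mathcal K,\qquad
\mathcal K=R\mathcal{H}om(\mathcal M,\omega_P[d]),$$
and $R\pi_*\mathcal K=0$ by duality. Hence $R\pi_*$ kills each cohomology
sheaf of $\mathcal K$. These sheaves are $f_*\ch^i(\omega_Y^\bullet)$ for
$i>-d$, and $\omega'=\mathcal{H}om(\mathcal M,\omega_P)$.

It remains to treat $\omega_Y/\tau_Y$. The morphism $f$ is separable, so
${\rm Tr}(a^p)={\rm Tr}(a)^p$. Thus both summands of
$\co_P\oplus\mathcal M$ are stable under the $p$-th power map. Dually, both
summands of $f_*\omega_Y=\omega'\oplus\omega_P$ are $\kappa$-stable, and
$\kappa$ induces the usual operator on $\omega_P$. Apply Lemma \ref{test}.
The subsheaf $\tau''\subset\omega_P$ is nonzero and $\kappa$-stable, so it
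is all of $\omega_P$. Therefore $f_*(\omega_Y/\tau_Y)=\omega'/\tau'$. The
direct image of this sheaf is zero, since $\pi_*\omega'=0$ and
$R^1\pi_*\tau'=0$.
\end{proof}

\section{Admissible varieties}

\subsection{Descendants}

Let $S$ be a variety. By a \emph{variety over $S\times\cb$} we mean a
normal variety $Y$ with a finite morphism $\nu:Y\to S\times\cb$, which need
not be surjective. For a simple root $\alpha$ let
$$Y\xrightarrow{\ q_\alpha\ }Y_\alpha\longrightarrow S\times\cb_\alpha$$
be the Stein factorization, and put
$Y^\alpha=Y_\alpha\times_{\cb_\alpha}\cb$. Then $Y^\alpha$ is again a
variety over $S\times\cb$. It is a $\PP^1$-bundle over $Y_\alpha$, and
$q_\alpha$ factors through a finite morphism $f_\alpha:Y\to Y^\alpha$. In
particular the fibres of $q_\alpha$ have dimension at most $1$.

There are two cases. If $q_\alpha$ is birational we say that $\alpha$
\emph{raises} $Y$; then $\dim Y^\alpha=\dim Y+1$. Otherwise $f_\alpha$ is
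surjective, of some degree $n_\alpha(Y)$, and the generic fibre of
$q_\alpha$ is a regular projective curve $C_\alpha(Y)$ with field of
constants $k(Y_\alpha)$.

The \emph{descendants} of $Y$ are $Y$ itself and the varieties obtained
from it by repeating the operations $Y\mapsto Y^\alpha$. We call $Y$
\emph{admissible} if
$$p\nmid n_\alpha(Y')\qquad\text{and}\qquad \HH^1(C_\alpha(Y'),\co)=0$$
for every descendant $Y'$ and every $\alpha$ which does not raise $Y'$.

\subsection{The induction}

\begin{thm}\label{induction}
Let $Y$ be an admissible variety over $S\times\cb$. Assume that, for every
descendant $Y'$, the image of $\Delta(Y')$ in $S\times\cb$ contains no
fibre $\{s\}\times\cb$. Then $Y$ is $F$-rational, and
$Rq_{\alpha*}\co_Y=\co_{Y_\alpha}$ for all $\alpha$. The assumption on the
sets $\Delta(Y')$ always holds when $\dim S\le1$.
\end{thm}
\begin{proof}
The last assertion follows from $\dim\Delta(Y')\le\dim S+N-2$.

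The hypotheses pass to descendants. We use induction on the pair formed by
the codimension of $\nu(Y)$ and the degree of $Y\to\nu(Y)$, in
lexicographic order. Fix a simple root $\alpha$. If $\alpha$ raises $Y$, or
if $n_\alpha(Y)>1$, then $Y^\alpha$ has a smaller pair. So $Y^\alpha$ is
$F$-rational, and hence so is $Y_\alpha$. Proposition \ref{birational} or
Proposition \ref{conic} now gives $Rq_{\alpha*}\co_Y=\co_{Y_\alpha}$ and
$q_{\alpha*}\cn_Y=0$. If $n_\alpha(Y)=1$, then $Y=Y^\alpha$ is a
$\PP^1$-bundle over $Y_\alpha$. In this case too
$Rq_{\alpha*}\co_Y=\co_{Y_\alpha}$, and $\Delta(Y)$ is a union of fibres.

Suppose that $\Delta(Y)$ has an irreducible component $\Gamma$. We claim
that $\dim q_\alpha(\Gamma)<\dim\Gamma$ for every $\alpha$. This is clear
when $n_\alpha(Y)=1$. In the other cases consider the subsheaf of $\cn_Y$
of sections supported on $\Gamma$. Its support is $\Gamma$. If $q_\alpha$
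were generically finite on $\Gamma$, this subsheaf would have a nonzero
direct image, contrary to $q_{\alpha*}\cn_Y=0$.

By the claim, the irreducible closed set $\nu(\Gamma)$ is the full preimage
of its image in $S\times\cb_\alpha$, for every $\alpha$. The groups
$P_\alpha$ generate $G$, so $\nu(\Gamma)$ is a union of fibres
$\{s\}\times\cb$. This contradicts the assumption.
\end{proof}

\section{Varieties of genus zero}

\subsection{Schubert sections}

In this section and the next, $Y$ is a variety over $\cb$, that is, $S$ is
a point. For $w\in W$ form $Y\times_\cb Z_w$ using the first projection of
$Z_w$, and let
$$\rho_w:Y\times_\cb Z_w\to\cb$$
be given by the second. The source is a normal variety, being locally
trivial over $Y$. The fibre of $\rho_w$ over $gB$ is $\nu^{-1}(gX_w)$. Let
$S_w(Y)$ be the generic fibre. If it is not empty, it is a normal integral
projective scheme over $K=k(\cb)$, of dimension $\dim Y+l(w)-N$, and its
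generic point lies over that of $Y$.

The \emph{multiplicities} of $Y$ are the degrees over $K$ of those $S_w(Y)$
which have dimension $0$. They are the nonzero intersection numbers
$\nu_*[Y]\cdot[X_w]$, that is, the nonzero Schubert coefficients of
$\nu_*[Y]$. In particular there is at least one. We call $Y$ \emph{tame} if
no multiplicity is divisible by the characteristic. We say that $Y$ has
\emph{genus zero} if $\HH^1(S_w(Y),\co)=0$ whenever $S_w(Y)$ has dimension
$1$. By generic base change this agrees with the definition in the
introduction.

\begin{prop}\label{sections}
Let $Y$ be a variety over $\cb$.
\begin{enumerate}
\item For every descendant $Y'$, each multiplicity of $Y'$ and each number
$n_\alpha(Y')$ divides a multiplicity of $Y$.
\item If $\HH^1(C_\alpha(Y'),\co)=0$ for every descendant $Y'$ and every
$\alpha$ not raising $Y'$, then $Y$ has genus zero.
\item If $Y$ is tame of genus zero, then $Y$ is admissible.
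\end{enumerate}
\end{prop}
\begin{proof}
Fix $\alpha$, and group the elements of $W$ in pairs $w<v=ws_\alpha$. The
varieties $Z_w$ and $Z_v$ have the same image $\overline Z$ in
$\cb_\alpha\times\cb$. The first maps birationally onto $\overline Z$, the
second is its full preimage, and all three are locally trivial over
$\cb_\alpha$ with normal irreducible fibres. Let $U$ be the generic fibre
of $Y_\alpha\times_{\cb_\alpha}\overline Z\to\cb$. Then $S_v(Y^\alpha)$ is
a $\PP^1$-bundle over $U$, the morphism $S_w(Y^\alpha)\to U$ is birational,
and
$$S_v(Y)=Y\times_{Y_\alpha}U,\qquad
S_w(Y)=Y\times_{Y^\alpha}S_w(Y^\alpha).$$
If $U$ is empty, all four sections are empty. Otherwise we obtain the
following.
\begin{itemize}
\item[(a)] If $\alpha$ raises $Y$, then $S_v(Y)$ and $S_w(Y^\alpha)$ are
birational over $K$. They are isomorphic if their dimension is at most $1$.
\item[(b)] If $\alpha$ does not raise $Y$, then $S_w(Y)\to S_w(Y^\alpha)$
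is finite and surjective of degree $n_\alpha(Y)$. If in addition
$\dim U=0$, then $S_v(Y)$ is obtained from $C_\alpha(Y)$ by extending the
ground field.
\end{itemize}
There is always a pair with $\dim U=0$, because $Y^\alpha$ has a
multiplicity and no $S_v(Y^\alpha)$ has dimension $0$.

By (a), if $\alpha$ raises $Y$ then every multiplicity of $Y^\alpha$ is one
of $Y$. By (b), in the other case it becomes one after multiplication by
$n_\alpha(Y)$. This gives (1).

For (2) we show that $\HH^1(S_v(Y),\co)=0$ whenever $S_v(Y)$ is a curve, by
induction on $l(v)$ and for all descendants at once. Here $v\ne1$, so we
may choose $\alpha$ with $w=vs_\alpha<v$. If $\alpha$ raises $Y$, use (a)
and induction. If not, then $\dim U=0$ and (b) applies.

For (3), notice that $\HH^1(C_\alpha(Y),\co)=0$ by (b), applied to a pair
with $\dim U=0$. In view of (1) it remains to show that $Y^\alpha$ has
genus zero. A curve $S_v(Y^\alpha)$ is a projective line over a field. A
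curve $S_w(Y^\alpha)$ is either isomorphic to $S_v(Y)$, or is covered by
$S_w(Y)$ with degree invertible in $k$. In the second case the trace shows
that its $\HH^1$ vanishes.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $Y$ be a tame variety of genus zero over $\cb$. Then $Y$ is
$F$-rational. Moreover, for general $g\in G$ and all $w\in W$, the sheaves
$\nu_*\co_Y$ and $\co_{gX_w}$ have no higher Tor, the algebra
$\HH^0(\nu^{-1}(gX_w),\co)$ is reduced, and
$$\HH^i(\nu^{-1}(gX_w),\co)=0,\qquad i>0.$$
\end{thm}
\begin{proof}
By Proposition \ref{sections}(3), Theorem \ref{induction} applies to $Y$
and to all its descendants. This proves the first assertion.

Let $w=s_{\alpha_r}\cdots s_{\alpha_1}$ be a reduced expression, and put
$$\widetilde Y=Y\times_{\cb_{\alpha_1}}\cb\times_{\cb_{\alpha_2}}\cdots
\times_{\cb_{\alpha_r}}\cb .$$
Locally over $Y$, the morphism $\widetilde Y\to Y\times_\cb Z_w$ is the
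product of $Y$ with a Bott-Samelson resolution. So the derived direct image
of $\co_{\widetilde Y}$ on the last factor $\cb$ is $R\rho_{w*}\co$. We may
also compute it one factor at a time, using flat base change and the
equality $Rq_{\alpha*}\co=\co$ for descendants. This gives an isomorphism
of algebras $R\rho_{w*}\co=\nu'_*\co_{Y'}$, where $\nu':Y'\to\cb$ is the
descendant obtained by applying $\alpha_1,\dots,\alpha_r$ in turn.

If $\nu'$ is dominant, its degree is a multiplicity of $Y'$, and so is
prime to $p$. Hence there is a dense open subset of $\cb$ over which
$\rho_w$ is flat and $Y'$ is \'etale, possibly empty. For $gB$ in this
subset, base change gives the assertions on cohomology. The assertion on
Tor holds there as well, since $Z_w$ is flat over both factors and $\rho_w$
is flat over $gB$.
\end{proof}

The last vanishing statement implies in turn that $Y$ has genus zero, so it
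characterizes genus zero among tame varieties. Some hypothesis of this kind
is needed for $F$-rationality: consider the preimage, in the flag variety
of ${\rm SL}_4$, of a cone in $\PP^3$ over a smooth plane cubic.

\section{Degeneration and section rings}

Let $Y$ be tame of genus zero and of dimension $d$. Composing $\nu$ with a
translation, we may assume that the conclusions of Theorem \ref{main} hold
for the opposite Schubert varieties $X^w$. Let $\Pi_w$ be the set of
connected components of $\nu^{-1}(X^w)$, and let $m_w$ be its cardinality.
For $v\le w$ the inclusion $X^w\subset X^v$ gives a map $\Pi_w\to\Pi_v$.
Let
$$\ca_0\subset\prod_{w\in W}\ \prod_{i\in\Pi_w}\co_{X_w}$$
be the sheaf of families $(a_{w,i})$ such that $a_{w,i}|_{X_v}=a_{v,j}$
whenever $v\le w$ and $i$ maps to $j$. Thus
$\Sigma={\rm Spec}_\cb\,\ca_0$ is glued from $m_w$ copies of each $X_w$.

\subsection{The degeneration}

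We intersect $Y$ with a degeneration of the diagonal, following an idea of
\cite{B2}. As in \cite{B3}, the special fibre is then shown to be
Cohen-Macaulay by running the induction on the total space.

\begin{thm}\label{degeneration}
There is a variety $\cy$ over $\Aone\times\cb$, flat over $\Aone$, whose
fibre at $0$ is $\Sigma$ and whose other fibres are translates of $Y$. The
scheme $\Sigma$ is Frobenius split and Cohen-Macaulay of pure dimension
$d$. The sheaf $\ca_0$ has a filtration with quotients
$\co_{X_w}(-\partial)^{\oplus m_w}$, $w\in W$.
\end{thm}
\begin{proof}
Let $\theta$ be a one-parameter subgroup of $T$, and let
$\cd\subset\cb\times\cb\times\Aone$ be the closure of the set of points
$(x,\theta(t)x,t)$, $t\neq0$. It is flat over $\Aone$. For suitable
$\theta$, its fibre $\cd_0$ is the reduced union of the products
$X^w\times X_w$ (\cite[Thm.16]{BP}, \cite[Sect.3]{BL}). Refine the Bruhat
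order to a total order, and filter $\co_{\cd_0}$ by the ideals of the
initial unions of components. The quotients are the sheaves
$\co_{X^w}\boxtimes\co_{X_w}(-\partial)$ \cite[Sect.3]{BL}.

Put $\mathcal E=p_1^*\nu_*\co_Y\otimes^L\co_\cd$ and
$\ca=Rp_{23*}\mathcal E$, where $p_1$ and $p_{23}$ are projections. Both
complexes are sheaves over $t\ne0$. By the filtration and Theorem
\ref{main}, their derived restrictions to $t=0$ are sheaves too. By
Nakayama's lemma, $\mathcal E$ and $\ca$ are sheaves on which $t$ is a
nonzerodivisor. In particular $\ca$ is the direct image of the structure
sheaf of $Y\times_\cb\cd$, so it is a sheaf of algebras. Likewise
$\ca/t\ca$ is the direct image of the structure sheaf of
$Y\times_\cb\cd_0$, and it is filtered with quotients
$\co_{X_w}(-\partial)^{\oplus m_w}$.

Restriction to the components of $\cd_0$ defines a homomorphism
$\ca/t\ca\to\ca_0$. Filter $\ca_0$ by the vanishing of the initial
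coordinates. If $a_{v,j}=0$ for all $v$ preceding $w$, then each $a_{w,i}$
lies in $\co_{X_w}(-\partial)$. So the homomorphism is bijective on the
graded pieces, and $\ca/t\ca=\ca_0$.

A Frobenius splitting of $\cb$ compatible with all $X_w$ acts on each
coordinate $a_{w,i}$, and it preserves the conditions which define $\ca_0$.
Hence $\Sigma$ is Frobenius split, and in particular reduced. Now
$\cy={\rm Spec}\,\ca$ is flat over $\Aone$ with reduced special fibre, and
over $t\ne0$ it is $Y\times\mathbb G_m$, mapped by
$(y,t)\mapsto(t,\theta(t)\nu(y))$. Thus $\cy$ is a normal variety. Over
$t\neq0$ its descendants are obtained in the same way from those of $Y$, so
$\cy$ is admissible. By Theorem \ref{induction}, with $S=\Aone$, it is
$F$-rational. Its Cartier divisor $\Sigma$ is therefore Cohen-Macaulay of
pure dimension $d$.
\end{proof}

\subsection{Applications}

\begin{cor}\label{global}
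Let $Y$ be tame of genus zero, and let $\cl$ be a line bundle on $\cb$.
\begin{enumerate}
\item In the Grothendieck group of $\cb$,
$$[\nu_*\co_Y]=\sum_{w\in W}m_w\,[\co_{X_w}(-\partial)].$$
\item If $\cl$ is nef, then $\HH^i(Y,\nu^*\cl)=0$ for $i>0$.
\item If $\cl$ is ample, then the ring
$R=\bigoplus_{m\ge0}\HH^0(Y,\nu^*\cl^m)$ is $F$-rational.
\end{enumerate}
\end{cor}
\begin{proof}
Statement (1) follows from flatness over $\Aone$ and the filtration of
$\ca_0$. The filtration also gives $\HH^i(\Sigma,\cl)=0$ for $i>0$ and nef
$\cl$. As $\cl$ is isomorphic to its translates, (2) follows by
semicontinuity.

For (3) we may assume that $d\ge1$. Let $m>0$. Since $\Sigma$ is Frobenius
split, the Frobenius maps
$\HH^i(\Sigma,\cl^{-m})\to\HH^i(\Sigma,\cl^{-pm})$ are injective. Since it
is also Cohen-Macaulay, these groups vanish for $i<d$. Consequently, near
$0\in\Aone$, the cohomology of $\cl^{-m}$ on the fibres of $\cy$ is
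concentrated in degree $d$, where it forms a vector bundle $\mathcal V_m$.
The Frobenius map $F^*\mathcal V_m\to\mathcal V_{pm}$ is injective on the
fibre at $0$, and hence on a general fibre. So $\HH^i(Y,\nu^*\cl^{-m})=0$
for $i<d$, and Frobenius is injective on $\HH^d(Y,\nu^*\cl^{-m})$.

We finish with the argument of Fedder and Watanabe \cite{FW}. The ring $R$
is normal, and its local cohomology at the irrelevant ideal $\mathfrak m$
is
$$\HH^{i+1}_{\mathfrak m}(R)=\bigoplus_{m\in\mathbb Z}
\HH^i(Y,\nu^*\cl^m),\qquad i\ge1.$$
Thus $R$ is Cohen-Macaulay, and $\HH^{d+1}_{\mathfrak m}(R)$ lies in
negative degrees and has an injective Frobenius action. Such a module has
no nonzero Frobenius stable submodule of finite length. Away from
$\mathfrak m$, the spectrum of $R$ is a $\mathbb G_m$-bundle over $Y$ and
so is $F$-rational. Hence the Matlis dual of $\omega_R/\tau_R$ is a
Frobenius stable submodule of finite length, and it must be zero.
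\end{proof}

\begin{remark}
Let $Y$ be the normalization of a multiplicity-free subvariety. By
Proposition \ref{sections}(1) all $n_\alpha(Y')$ equal $1$, so $Y$ is tame
of genus zero in every characteristic. Also $m_w\le1$ for all $w$, so
$\Sigma$ is a union of Schubert varieties in $\cb$. Then $\nu$ is a closed
immersion, since this is an open condition in the family $\cy$. One
recovers the theorems of Brion \cite{B3} and Larson \cite{La}.
\end{remark}

\section{$F$-rationality of normalized orbit closures}

\subsection{Orbit closures in the flag variety}

Let $H$ be a smooth closed subgroup of $G$ which is separably spherical.
Thus $H\times B\to G$, $(h,b)\mapsto hgb$, is smooth for general $g\in G$.
The group $H$ has finitely many orbits in $\cb$ \cite{K}. Replacing $H$ by
its identity component replaces orbit closures by their irreducible
components, so we assume that $H$ is connected. The part of the next result
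which concerns powers of $2$ is well known (see \cite{K,B}).

\begin{prop}\label{orbitgenus}
Let $Y$ be the normalization of an $H$-orbit closure $V\subset\cb$. Then
$Y$ has genus zero, and its multiplicities are powers of $2$.
\end{prop}
\begin{proof}
The group $H$ acts on every descendant $\nu':Y'\to\cb$ and on every
$Y'_\alpha$. It has finitely many orbits there, because these varieties are
finite over $\cb$ and $\cb_\alpha$. For $w\in W$ consider
$$Q=\{(a,y)\in G\times Y' : \nu'(y)\in aX_w\}.$$
This variety is locally trivial over $Y'$ with normal fibre, so it is
normal. The projection $Q\to G$ is $H\times B$-equivariant. Its base change
along $(h,b)\mapsto hgb$ is $H\times B\times\nu'^{-1}(gX_w)$, which is
therefore normal for general $g$. Hence the general fibres of $\rho_w$ are
normal. It follows that $S_w(Y')$ is smooth over $k(\cb)$ whenever its
dimension is $0$ or $1$.

Suppose that $\alpha$ does not raise $Y'$. By (b) in the proof of
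Proposition \ref{sections}, some curve $S_v(Y')$ is obtained from
$C_\alpha(Y')$ by extending the ground field. So $C_\alpha(Y')$ is smooth,
and the fibre of $q_\alpha$ over a general point $z\in Y'_\alpha$ is a
smooth connected projective curve. The stabilizer of $z$ is a linear
algebraic group with finitely many orbits on this curve, so the curve is
$\PP^1$. Thus $\HH^1(C_\alpha(Y'),\co)=0$, and $Y$ has genus zero by
Proposition \ref{sections}(2).

Now let $S_w(Y)$ have dimension $0$, and let
$w=s_{\alpha_r}\cdots s_{\alpha_1}$ be reduced. Put $V_0=V$ and
$V_i=\pi_{\alpha_i}^{-1}\pi_{\alpha_i}(V_{i-1})$. The variety
$\widetilde Y$ defined in the proof of Theorem \ref{main} shows that
$\rho_w$ is birationally a composition of the morphisms
$V_{i-1}\to\pi_{\alpha_i}(V_{i-1})$, each multiplied by an affine space.
These morphisms are thus generically finite and separable, and it suffices
to show that their general fibres have at most two points. Let
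$x\in\pi_{\alpha_i}(V_{i-1})$ be general. Its stabilizer in $H$ has
finitely many orbits on $\pi_{\alpha_i}^{-1}(x)\simeq\PP^1$. So the
identity component of the stabilizer fixes at most two points of this line.
It fixes every point of the finite set
$V_{i-1}\cap\pi_{\alpha_i}^{-1}(x)$, and the claim follows.
\end{proof}

Together with Theorems \ref{main} and \ref{degeneration} and Corollary
\ref{global}, this proves the following.

\begin{thm}\label{spherical}
Assume that $p\ne2$, and let $H$ be a connected separably spherical
subgroup of $G$. Let $Y$ be the normalization of an $H$-orbit closure in
$G/B$. Then $Y$ is $F$-rational, and in particular Cohen-Macaulay. It has a
flat degeneration to the Frobenius split scheme $\Sigma$. The nef line
bundles of $G/B$ have no higher cohomology on $Y$, and the section rings on
$Y$ of the ample ones are $F$-rational.
\end{thm}

Pulling back to $G$, we see that the normalizations of the $B$-orbit
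closures in $G/H$ are $F$-rational as well, whether or not $H$ is
connected.

\subsection{Embeddings}

We say that a $G$-variety $X$ has a \emph{toric slice} if there are a
$B$-stable open subset $X_0$ meeting every $G$-orbit, a parabolic subgroup
$P\supset B$ and a closed $T$-stable subvariety $A\subset X_0$ such that
\begin{enumerate}
\item the action map $R_u(P)\times A\to X_0$ is an isomorphism;
\item $A$ is a normal toric variety for a separable quotient of $T$.
\end{enumerate}
This holds for toroidal embeddings of reductive groups
\cite[Prop.6.2.3]{BK}, for the wonderful compactifications of symmetric
spaces in odd characteristic \cite{DS}, and for all toroidal spherical
varieties in characteristic $0$ \cite[Sect.29]{Ti}.

\begin{thm}\label{embedding}
Assume that $p\neq2$, and let $X$ be a $G$-variety with a toric slice. Then
the normalization of every $B$-orbit closure in $X$ is $F$-rational.
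\end{thm}
\begin{proof}
The orbits of a normal toric variety are quotients of its torus by subtori.
Hence $R_u(P)T$ has finitely many orbits in $X_0$, all with separable orbit
maps. It follows that every $G$-orbit in $X$ has a separable open
$B$-orbit, and so has the form $G/H$ with $H$ smooth and separably
spherical.

Let $V$ be a $B$-orbit closure, with normalization $\widetilde V$. Put
$S=GV$, and let $Gx\simeq G/H$ be the open orbit of $S$. Then
$Y=G\times_B\widetilde V$ is a variety over $S\times\cb$, by
$[g,v]\mapsto(gv,gB)$. Apply the smooth base change $G\to S$,
$a\mapsto ax$. It turns $Y$ into $G\times Y_x$, where $Y_x$ is the
normalization of $\{gB: g^{-1}x\in V\}$, and the map to $G\times\cb$ is
$(a,y)\mapsto(a,a\nu(y))$. The components of $Y_x$ are normalized orbit
closures for the identity component of $H$. They are admissible by
Propositions \ref{orbitgenus} and \ref{sections}(3). Stein factorization
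commutes with this base change, and the degrees and the vanishing in the
definition of admissibility are unaffected by it. So $Y$ is admissible.

By equivariance, a descendant of $Y$ has the form $Y'=G\times_BV'$, where
$V'$ is a normal $B$-variety finite over $X$. The preimage of $X_0$ in $V'$
is $R_u(P)\times A'$, where $A'$ is the preimage of $A$. If $A'$ is not
empty, it is a normal variety with finitely many $T$-orbits, hence toric.
Thus $V'$ is $F$-rational over $X_0$, and the image of $\Delta(V')$ in $X$
contains no $G$-orbit. This says exactly that the image of $\Delta(Y')$
contains no fibre $\{s\}\times\cb$. By Theorem \ref{induction}, $Y$ is
$F$-rational, and therefore so is $\widetilde V$.
\end{proof}

\section{The characteristic 0 case}

Now let $k$ have characteristic $0$. Let $V\subset\cb$ be a closed
subvariety with normalization $\nu:Y\to V$. For general $g$ the scheme
$\nu^{-1}(gX_w)$ is normal, and by Kleiman's transversality theorem it is
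the normalization of $V\cap gX_w$. So $Y$ has genus zero if and only if all
components of $V\cap gX_w$ are rational, for general $g$ and for every $w$
such that this intersection is a curve.

\begin{thm}\label{char0}
Let $Y$ be a variety of genus zero over $\cb$, in characteristic $0$. Then
$Y$ has rational singularities. The nef line bundles of $\cb$ have no
higher cohomology on $Y$, and the section rings on $Y$ of the ample ones
have rational singularities. The formula of Corollary \ref{global}(1)
holds, where $m_w$ is the number of components of $\nu^{-1}(gX^w)$ for
general $g$.
\end{thm}
\begin{proof}
Choose a split form of $G$ and a model of $\nu$ over a finitely generated
subring $\Lambda\subset k$. After localizing $\Lambda$, we may assume that
the model of $Y$ is flat with normal integral geometric fibres. We may also
assume that there is an open subset of $\cb_\Lambda$, meeting every fibre,
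over which each $\rho_w$ is flat and each $R^i\rho_{w*}\co$ is locally
free. Then the dimensions of the groups $\HH^i(S_w(Y),\co)$ are the same
for all geometric fibres. So all these fibres have genus zero and the same
multiplicities. Once the multiplicities are inverted in $\Lambda$, Theorem
\ref{main} and Corollary \ref{global} apply over the algebraic closure of
the residue field of every closed point.

As $F$-rationality descends to the residue fields themselves, $Y$ is of
$F$-rational type. So is the section ring of a given ample line bundle,
whose formation commutes with reduction on a dense open subset of
${\rm Spec}\,\Lambda$. Both have rational singularities by
\cite[Thm.4.3]{S}. The vanishing for nef line bundles follows by
semicontinuity. Finally, the classes $[\co_{X_w}(-\partial)]$ and
$[\co_{X^w}]$ are dual bases for the Euler pairing \cite[Sect.3]{BL}. So
the coefficient of $[\co_{X_w}(-\partial)]$ in $[\nu_*\co_Y]$ is
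$\chi(\nu^{-1}(gX^w),\co)$. This equals $m_w$, since the higher cohomology
vanishes in the closed fibres and hence in characteristic $0$.
\end{proof}

\begin{cor}
In characteristic $0$, Theorem \ref{char0} applies to the normalization of
every orbit closure of a connected spherical subgroup in $G/B$. Moreover,
the normalization of every $B$-orbit closure in a toroidal spherical
variety has rational singularities.
\end{cor}
\begin{proof}
The first assertion follows from Proposition \ref{orbitgenus}. For the
second, choose a model over some $\Lambda$ of the variety, the action, the
toric slice, the orbit closure and its normalization. Over a general closed
point of ${\rm Spec}\,\Lambda$ we obtain a variety with a toric slice, and
the normalization of an irreducible $B$-stable closed subset. That subset
is an orbit closure, as there are finitely many $B$-orbits. Theorem
\ref{embedding} and \cite[Thm.4.3]{S} complete the proof.
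\end{proof}

\end{document}
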